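\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rr}{R\!R}
\newcommand{\sip}{S\!I^\geq}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplier Sequences of the Third Kind]{Multiplier Sequences of the Third Kind via Six Test Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passare, Rojas, and Shapiro introduced multiplier sequences of the third kind and proved that the positive ones are exactly the log-concave sequences. We characterize the multiplier sequences of the third kind with arbitrary signs. Apart from a simple rule on vanishing terms, it is enough to test the monomial multiples of six fixed polynomials, of degrees $2$ through $7$. The bound $7$ is optimal. We also characterize all linear operators, diagonal or not, that send sign-independently real-rooted polynomials with nonnegative coefficients to real-rooted polynomials, and all those that preserve this class.
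\end{abstract}

\maketitle

\section{Introduction}

A recurring aim in the theory of linear preservers is to decide what an operator does to a large class of polynomials by applying it to a few members of the class. The model for such results concerns diagonal operators and real roots.

Let $\rr\subset\R[x]$ be the set of real-rooted polynomials, including $0$, and let $\R_k[x]$ be the space of real polynomials of degree at most $k$. We write $p_j$ for the coefficient of $x^j$ in $p$. A real sequence $\ga=(\ga_0,\ga_1,\ldots)$ defines the \emph{diagonal operator} $T_\ga:x^j\mapsto\ga_jx^j$. For a finite sequence $(\ga_0,\ldots,\ga_k)$, every statement about $T_\ga$ refers to its action on $\R_k[x]$.

\begin{thma}\cite{PS}
The operator $T_\ga$ sends every real-rooted polynomial whose nonzero roots have a common sign into $\rr$ iff $T_\ga((1+x)^n)\in\rr$ for all $n$.
\end{thma}

Passare, Rojas, and Shapiro \cite{PRS} posed the same question for a smaller class of inputs, which arises from the amoeba of the discriminant.

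\begin{dfn}
Let $\sip$ be the set of polynomials with nonnegative coefficients that are \emph{sign-independently real-rooted}, that is, real-rooted however signs are attached to their coefficients. Put $\sip_k:=\sip\cap\R_k[x]$. A real sequence $\ga$ is a \emph{multiplier sequence of the third kind} if $T_\ga(\sip)\subseteq\rr$.
\end{dfn}

\begin{thmb}\cite[Thm.\ 1]{PRS}
A positive sequence $\ga$ is of the third kind iff it is log-concave, or equivalently, iff $T_\ga(x^m(1+x)^2)\in\rr$ for all $m\geq0$. In that case $T_\ga(\sip)\subseteq\sip$.
\end{thmb}

\begin{remark}
The statement in \cite{PRS} does not mention positivity, but its proof takes logarithms and applies to positive sequences. Forsg{\aa}rd \cite{F} and Forsg{\aa}rd, Novikov, and Shapiro \cite{FNS} gave an elementary proof and extended the result to individual central indices, again for positive sequences. Karpenko and Vishnyakova \cite{KV} gave sufficient conditions for membership in $\sip$.
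\end{remark}

Once signs are allowed, the quadratic test of Theorem B is not sufficient, and log-concavity of $(|\ga_j|)$ is not necessary. Examples appear below. The correct tests come from a sequence of polynomials that begins with $1+x$ and $(1+x)^2$.

\begin{dfn}\label{dfn:P}
For $n\geq1$, let $P_n=1+a_1x+\cdots+a_{n-1}x^{n-1}+x^n$ be the polynomial with positive coefficients such that reversing the sign of any one of $a_1,\ldots,a_{n-1}$ produces a polynomial with a positive double root.
\end{dfn}

Lemma \ref{lem:P} shows that $P_n$ exists, is unique, and lies in $\sip$. For instance, $P_2=(1+x)^2$, and
\begin{align*}
P_3&=1+\sqrt{9+6\sqrt3}\,(x+x^2)+x^3,\\
P_4&=1+(4+4\sqrt2)(x+x^3)+(10+8\sqrt2)x^2+x^4.
\end{align*}
We also need the following rule on vanishing terms:
\begin{equation}\tag{Z}
\text{if $\ga_j=0$ and $\ga$ has nonzero terms on both sides of $j$, then $\ga_{j-1}\ga_{j+1}<0$.}
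\end{equation}

We prove three theorems. The first removes the sign hypothesis from Theorem B.

\begin{thm}\label{th:1}
For a real sequence $\ga$, finite or infinite, the following are equivalent.
\begin{enumerate}
\item[(i)] $\ga$ is a multiplier sequence of the third kind.
\item[(ii)] $\ga$ satisfies {\rm(Z)}, and $T_\ga(x^mP_n)\in\rr$ for all $m\geq0$ and $2\leq n\leq7$.
\item[(iii)] $\ga$ satisfies {\rm(Z)}, and among the polynomials $\bigl(T_\ga(x^mP_n)\bigr)(\pm x)$ with $m\geq0$ and $2\leq n\leq7$, each one whose coefficients have exactly two sign changes has a positive root.
\end{enumerate}
The bound $7$ is optimal: the sequence $(770,77,6,-2,-2,6,77,770)$ passes every test with $n\leq6$ but is not of the third kind.
\end{thm}

So, given (Z), being of the third kind is a condition on eight consecutive terms at a time. Theorem A, in contrast, involves test polynomials of every degree.

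\begin{remark}
For positive $\ga$, only $n=2$ occurs in {\rm(iii)}, and the condition is log-concavity. Signed sequences can be far from log-concave. For example, {\rm(iii)} and the table in Section \ref{sub:P} show that the sequence with $\ga_{2j}=(-1)^jC^{j^2}$ and $\ga_{2j+1}=0$, where $C>0$, is of the third kind iff $C\leq5+4\sqrt2$.
\end{remark}

The other two theorems remove the hypothesis that the operator is diagonal. For $m\geq0$ and $n\geq1$, the arc
\[
E_{m,n}:=\{x^mP_n(tx)/P_n(t)\;:\;0\leq t\leq\infty\}
\]
joins $x^m$ to $x^{m+n}$. The arcs with $m+n\leq k$ form a complete graph $\E_k\subset\sip_k$ with vertices $1,x,\ldots,x^k$. Put $\bi:=\sqrt{-1}$. We say that a continuous function $\phi:X\to\C$ \emph{has a continuous argument} if $\phi=|\phi|e^{\bi\theta}$ on the set where $\phi\neq0$, for some continuous real function $\theta$ on that set.

\begin{thm}\label{th:2}
Let $k\geq1$ and let $T:\R_k[x]\to\R[x]$ be linear. Then $T(\sip_k)\subseteq\rr$ iff at least one of the following holds:
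\begin{enumerate}
\item[(a)] the whole range of $T$ lies in $\rr$;
\item[(b)] $T(\E_k)\subseteq\rr$, and $p\mapsto(Tp)(\bi)$ has a continuous argument on $\E_k$.
\end{enumerate}
\end{thm}

Case (a) forces $T$ to have rank at most $2$, since evaluation at $\bi$ is then injective on the range.

\begin{thm}\label{th:3}
Let $k\geq1$ and let $T:\R_k[x]\to\R[x]$ be linear. Then $T(\sip_k)\subseteq\sip$ iff $T(\E_k)\subseteq\sip$.
\end{thm}

Operators on all of $\R[x]$ are covered by applying Theorems \ref{th:2} and \ref{th:3} for every $k$.

\begin{remark}
Borcea and Br\"and\'en \cite{BB} characterized the linear preservers of $\rr$. The closest relative of Theorems \ref{th:2} and \ref{th:3} is Br\"and\'en's recent result \cite[Cor.\ 4.3]{B} for the larger class of polynomials with only nonpositive roots. It uses the tests $x^m(x+t)^n$ for preservers of that class, and two-parameter families for the target $\rr$. We do not use these results.
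\end{remark}

\section{Background on Central Indices and Test Polynomials}

Write $p^{[j]}:=p-2p_jx^j$ for the result of reversing the sign of $p_j$. Suppose $p$ has nonnegative coefficients. An index $j$ is \emph{central} for $p$ if $p^{[j]}(t)\leq0$ for some $t>0$, and \emph{strictly central} if $p^{[j]}(t)<0$ for some $t>0$. The smallest and largest exponents of a nonzero $p$ are always strictly central. We call the indices strictly between them \emph{interior}. For interior $j$ put
\[
G_j(p):=\min_{t>0}\sum_{i\neq j}p_it^{i-j},
\]
so that $j$ is central iff $p_j\geq G_j(p)$. The sum has positive second derivative with respect to $\log t$.

\begin{lemma}\label{lem:central}\cite[Prop.\ 1]{FNS}
A polynomial with nonnegative coefficients lies in $\sip$ iff all its interior indices are central. \qed
\end{lemma}

In particular, the interior coefficients of $p\in\sip$ are positive, and every truncation $p_{[m,l]}:=p_mx^m+\cdots+p_lx^l$ lies in $\sip$. By Hurwitz's theorem, $\rr\cap\R_k[x]$ and $\sip_k$ are closed.

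The quotient $G_j(p)/p_j$ is unchanged when $p(x)$ is replaced by $cp(tx)$ with $c,t>0$. If $q_i=p_ie^{-\delta i^2}$ for all $i$, then the identity $i^2-j^2=(i-j)^2+2j(i-j)$ gives
\begin{equation}\label{eq:gauss}
G_j(q)/q_j\leq e^{-\delta}\,G_j(p)/p_j\qquad(\delta\geq0),
\end{equation}
and the opposite inequality for $\delta\leq0$.

Let $U_k$ be the set of $p\in\R_k[x]$ with $p_0,\ldots,p_k>0$ for which $0,\ldots,k$ are all strictly central. This set corresponds to the component of the complement of the discriminant amoeba studied in \cite{PRS}.

\begin{lemma}\label{lem:U}
The set $U_k$ is open in $\R_k[x]$, dense in $\sip_k$, and convex in the coordinates $\log p_0,\ldots,\log p_k$.
\end{lemma}

\begin{proof}
Openness is clear. Convexity holds because $\sum_{i\neq j}p_it^{i-j}/p_j$ is jointly convex in $\log t$ and the $\log p_i$. Given a nonzero $p\in\sip_k$, apply \eqref{eq:gauss} with a small $\delta>0$ to make all interior indices strictly central. Then extend the support one index at a time, using sufficiently small positive coefficients. This gives a point of $U_k$ close to $p$.
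\end{proof}

\subsection{The Polynomials $P_n$}\label{sub:P}

The condition in Definition \ref{dfn:P} says that $a_j=G_j(P_n)$ for $0<j<n$, where $a_0=a_n=1$.

\begin{lemma}\label{lem:P}
The polynomial $P_n$ exists, is unique and palindromic, and lies in $\sip$. Moreover, suppose $q$ has degree $n$, positive coefficients, $q_0=q_n=1$, and $|\log(G_j(q)/q_j)|\leq\delta$ for $0<j<n$. Then $|\log(a_j/q_j)|\leq\delta j(n-j)$ for all $j$.
\end{lemma}

\begin{proof}
Minimize $p(1)$ over the nonempty closed set of $p\in\sip_n$ with $p_0=p_n=1$. If an interior index $j$ of a minimizer were strictly central, Lemma \ref{lem:central} would allow us to decrease $p_j$. So a minimizer satisfies Definition \ref{dfn:P}.

Next let $p,q$ have degree $n$, positive coefficients, and outer coefficients $1$. Suppose $p_j\leq G_j(p)$ and $q_j\geq G_j(q)$ for $0<j<n$. We claim that $p_j\leq q_j$ for all $j$. Otherwise $c:=\max_i p_i/q_i>1$ is attained at an interior $j$. Since $p_0<cq_0$, we get the contradiction
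\[
p_j\leq G_j(p)<G_j(cq)\leq cq_j.
\]
The claim gives uniqueness, and hence palindromy. By \eqref{eq:gauss}, it also places $a_j$ between the numbers $q_je^{\pm\delta j(n-j)}$ in the last assertion.
\end{proof}

Let $t_j$ be the double root of $P_n^{[j]}$. Then $t_{n-j}=1/t_j$, and
\begin{equation}\label{eq:nonneg}
P_n^{[j]}(t)\geq0\quad\text{for $t>0$ and $0<j<n$, with equality only at $t=t_j$.}
\end{equation}
Here are approximate values; the other coefficients follow by symmetry.
\[
\begin{array}{c|lll|lll}
n&a_1&a_2&a_3&t_1&t_2&t_3\\\hline
5&21.1806&102.494&102.494&0.09068&0.4568&\\
6&46.4556&493.068&1081.05&0.04134&0.2083&1\\
7&101.891&2371.92&11406.3&0.01885&0.09495&0.4559
\end{array}
\]
Computing the one-variable minima $G_j$, which are attained near the listed $t_j$, shows that the tabulated coefficients satisfy the hypothesis of Lemma \ref{lem:P} with $\delta=10^{-5}$. Their relative errors are therefore below $2\cdot10^{-4}$. The table is used only for examples.

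We also need estimates that are uniform in $n$. For $0<j<n$ put
\[
u_j:=\frac{a_{j-1}}{a_jt_j},\qquad v_j:=\frac{a_{j+1}t_j}{a_j},\qquad\rho_j:=u_jv_j=\frac{a_{j-1}a_{j+1}}{a_j^2}.
\]

\begin{lemma}\label{lem:est}
We have $t_j/t_{j+1}=v_ju_{j+1}<1$ for $1\leq j\leq n-2$. For $2\leq j\leq n-2$ we have $\rho_j<0.21$ and $0.443<u_j,v_j<0.475$.
\end{lemma}

\begin{proof}
Fix $j$. For $d\geq1$ put $\alpha_d:=a_{j-d}t_j^{-d}/a_j$ and $\beta_d:=a_{j+d}t_j^d/a_j$, with $a_i=0$ outside $[0,n]$. Since $t_j$ is a double root,
\[
\sum(\alpha_d+\beta_d)=1,\qquad\sum d\alpha_d=\sum d\beta_d.
\]
So $u_j+v_j\leq1$. This proves the first assertion and shows that every $\rho_j\leq1/4$. Hence
\[
a_{j\pm d}/a_j\leq4^{-d(d-1)/2}(a_{j\pm1}/a_j)^d.
\]
Put $\Theta(y):=\sum_{d\geq1}4^{-d(d-1)/2}y^d$. Taking $t=\sqrt{a_{j-1}/a_{j+1}}$ in the definition of $G_j$ gives $1\leq2\Theta(\sqrt{\rho_j})$. Since $\Theta(\sqrt{0.2})<0.499$, every $\rho_j>0.2$.

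Now let $2\leq j\leq n-2$. Then $\alpha_2=\rho_{j-1}u_j^2>0.2u_j^2$, and likewise $\beta_2>0.2v_j^2$. So $2\sqrt{\rho_j}+0.4\rho_j<1$, which forces $\rho_j<0.21$.

Suppose $u_j\leq0.443$. Then $\sum\alpha_d\leq\Theta(0.443)<0.4935$ and $\sum d\alpha_d\leq0.443\,\Theta'(0.443)<0.5453$. Thus $\sum\beta_d>0.5065$, and
\[
\sum_{d\geq2}\beta_d\leq\sum(d-1)\beta_d<0.0388.
\]
It follows that $v_j>0.4677$, so $\beta_2>0.043$, a contradiction. Hence $u_j>0.443$, and by symmetry $v_j>0.443$. The upper bounds follow from $u_jv_j<0.21$.
\end{proof}

\subsection{Supporting Results on the Graph $\E_k$}

In the usual coefficient coordinates, $\sip_k$ is obtained from an orthant by removing convex sets. This resembles the ``hollows'' of Lehel and T\'oth \cite{LT}. The next two lemmata show that $\E_k$ detects the zeros of real and of complex linear functionals. The first uses a standard extreme point argument; compare \cite{RS} and \cite[Sec.\ 3.2]{B}.

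\begin{lemma}\label{lem:real}
Let $\ell:\R_k[x]\to\R$ be linear. Every point of $\sip_k\cap\ker\ell$ is a nonnegative linear combination of points of $\E_k\cap\ker\ell$.
\end{lemma}

\begin{proof}
The set $S:=\{p\in\sip_k:p(1)=1,\ \ell(p)=0\}$ is compact. It suffices to show that every extreme point $p$ of its convex hull lies in $\E_k$. Such a $p$ lies in $S$; let its support be $\{m,\ldots,m+n\}$. For each interior $j$ choose $\tau_j>0$ with $p^{[j]}(\tau_j)\leq0$.

Suppose one of these inequalities can be made strict. On a polynomial $w$ supported in $\{m,\ldots,m+n\}$, impose $w(1)=\ell(w)=0$, and $w^{[j]}(\tau_j)=0$ for the other $n-2$ interior indices. These are $n$ linear conditions on $n+1$ unknowns. A nonzero solution gives $p\pm\eps w\in S$ for small $\eps$, which is impossible. So $p_j=G_j(p)$ for every interior $j$, and $p\in\E_k$ by the uniqueness of $P_n$.
\end{proof}

\begin{lemma}\label{lem:complex}
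Let $L:\R_k[x]\to\C$ be $\R$-linear and surjective. If $L$ has a continuous argument on $\E_k$, then $L$ has no zero in $U_k$.
\end{lemma}

\begin{proof}
Suppose $L(p)=0$ with $p\in U_k$ and $p(1)=1$. Let $\Delta$ be the simplex with vertices $1,x,\ldots,x^k$ in the affine space $H:=\{q:q(1)=1\}$. For a face $\sigma$ of $\Delta$, let $Q_\sigma$ be the convex hull of the vertices of $\sigma$ and the arcs of $\E_k$ joining them. If $x^j$ is not a vertex of $\sigma$, then \eqref{eq:nonneg} gives $q^{[j]}(t)\geq0$ for all $q\in Q_\sigma$ and $t>0$. So $p\notin Q_\sigma$ for every proper face $\sigma$.

We construct a continuous map $\Psi:\Delta\to H$ such that $\Psi(\sigma)\subseteq Q_\sigma$ for all $\sigma$ and $L\circ\Psi$ has a continuous argument. Let $\Psi$ fix the vertices and map each edge onto the corresponding arc. Suppose $\Psi$ and the argument are defined on the boundary of a face $\sigma$ of dimension at least $2$. Choose $y\in Q_\sigma$, with $L(y)=0$ if possible. Send the barycenter of $\sigma$ to $y$, and extend $\Psi$ affinely along the segments from the barycenter to $\partial\sigma$.

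If $L(y)=0$, extend the argument so that it is constant along these segments. Otherwise $L(Q_\sigma)$ is a convex set avoiding $0$. Then $L\circ\Psi$ has a continuous argument on $\sigma$, and we can match it with the given one because $\partial\sigma$ is connected. Induction on the dimension completes the construction.

The straight-line homotopy from $\Psi$ to the identity keeps each face $\sigma$ inside $Q_\sigma$. So it avoids $p$ on $\partial\Delta$, and $\Psi$ has Brouwer degree $1$ at $p$.

Since $L(p)=0$, the map $L$ is still surjective on $H-p=\{w:w(1)=0\}$. Let $R:\C\to H-p$ be an $\R$-linear right inverse. Write $L\circ\Psi=re^{\bi\theta}$ with $r\geq0$, and put
\[
\Psi_s:=\Psi+R\bigl(re^{\bi s\theta}-re^{\bi\theta}\bigr),\qquad0\leq s\leq1,
\]
with $\Psi_s:=\Psi$ where $r=0$. This is a continuous homotopy, and $L\circ\Psi_s=re^{\bi s\theta}$. If $\Psi_s(q)=p$, then $r(q)=0$, so $\Psi(q)=p$ and $q\notin\partial\Delta$. Thus $\Psi_0$ has degree $1$ at $p$, and its image contains a neighborhood of $p$ in $H$. But $L\circ\Psi_0$ is real-valued, so this image lies in a hyperplane of $H$, a contradiction.
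\end{proof}

\begin{prop}\label{pr:suff}
Condition {\rm(b)} of Theorem \ref{th:2} implies $T(\sip_k)\subseteq\rr$.
\end{prop}

\begin{proof}
For $z$ in the open upper half-plane put $L_z(p):=(Tp)(z)$. On $\E_k$, the function $L_z$ vanishes exactly on $\ker T$. Moving $z$ to $\bi$ gives a homotopy of maps $\E_k\setminus\ker T\to\C\setminus\{0\}$. So every $L_z$ has a continuous argument on $\E_k$.

Suppose $p\in U_k$ and $L_z(p)=0$. By Lemma \ref{lem:complex}, $L_z$ is not surjective, so it is a complex multiple of a real functional. By Lemma \ref{lem:real}, $p$ is a linear combination of points of $\E_k\cap\ker L_z\subseteq\ker T$. Hence $Tp=0$. This proves $T(U_k)\subseteq\rr$, and we conclude by density.
\end{proof}

Recall two classical facts about a nonzero real-rooted polynomial. Its number of positive roots, with multiplicity, equals the number of sign changes in its coefficients (Descartes). Its coefficients satisfy (Z) (de Gua).

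\begin{prop}\label{pr:all}
A real sequence $\ga=(\ga_0,\ldots,\ga_k)$ is of the third kind iff $g_{m,n}:=x^{-m}T_\ga(x^mP_n)$ is real-rooted whenever $n\geq1$ and $m+n\leq k$.
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, we may assume that $k\geq1$, that $\ga\neq0$, and that its first nonzero term is positive. Since $T_\ga$ commutes with dilations, $T_\ga(\E_k)\subseteq\rr$. By Proposition \ref{pr:suff}, it remains to find a continuous argument for $(T_\ga p)(\bi)$ on $\E_k$.

Let $N_j$ be the number of sign changes in $\ga_0,\ldots,\ga_j$. At a vertex $x^j$ with $\ga_j\neq0$, choose the argument $\pi j/2-\pi N_j$. Suppose $\ga_m\ga_{m+n}\neq0$. Along $E_{m,n}$ the argument changes as that of $g_{m,n}(t\bi)$ does when $t$ runs from $0$ to $\infty$. Each negative root contributes $\pi/2$, and each of the $N_{m+n}-N_m$ positive roots contributes $-\pi/2$. The total agrees with our choices at the endpoints.

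Every other arc either lies in $\ker T_\ga$, or meets $\ker T_\ga$ in exactly one or both of its endpoints. Such arcs impose no condition.
\end{proof}

\subsection{Locating Multiple Roots}

To pass from all $n$ to $n\leq7$, we study the sequences that pass a test only with a multiple root.

\begin{lemma}\label{lem:mult}
Let $\ga=(\ga_0,\ldots,\ga_n)\neq0$ be of the third kind, and suppose $1$ is a multiple root of $f:=T_\ga P_n$. After replacing $\ga$ by $-\ga$ if necessary, there are $c_1,\ldots,c_{n-1}\geq0$ such that
\begin{equation}\label{eq:rep}
(T_\ga p)(x)=\sum_{j=1}^{n-1}c_j\,p^{[j]}(t_jx)\qquad\text{for all }p\in\R_n[x].
\end{equation}
Moreover, $f=(1-x)^2W$, where $W$ has degree $n-2$, positive coefficients, and only negative roots. In particular $f$ has exactly two sign changes.
\end{lemma}

\begin{proof}
The functionals $\lambda_j(p):=p^{[j]}(t_j)$ vanish at $P_n$ and at $xP_n'$. They are linearly independent, because the matrix $(\lambda_j(a_ix^i))_{0<i,j<n}$ is strictly diagonally dominant. So they span the annihilator of $P_n$ and $xP_n'$. This annihilator contains $\ell(p):=(T_\ga p)(1)$, and we write $\ell=\sum c_j\lambda_j$.

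Suppose the $c_j$ take both signs. Then there are $w^+,w^-$ with $\lambda_j(w^\pm)\leq0$ for all $j$ and $\ell(w^\pm)=\pm1$. For small $\eps>0$, Lemma \ref{lem:central} gives $P_n+\eps w^\pm\in\sip$, so $f+\eps T_\ga w^\pm\in\rr$. Let $f\sim C(x-1)^d$ near $1$, where $d\geq2$. To first order, the roots of $f+\eps T_\ga w^\pm$ near $1$ are the solutions of $C(x-1)^d=\mp\eps$. For at least one sign they are not all real, a contradiction.

So we may take all $c_j\geq0$. Applying $\ell$ to the dilates of $p$ gives \eqref{eq:rep}. It follows that $f_0,f_n>0$. By \eqref{eq:nonneg}, the only positive root of $f$ is $1$, and its multiplicity is exactly $2$. The other roots are real, hence negative.
\end{proof}

The next proposition is the source of the bound $7$.

\begin{prop}\label{pr:seven}
If $c_1>0$ and $c_{n-1}>0$ in Lemma \ref{lem:mult}, then $n\leq7$.
\end{prop}

\begin{proof}
Suppose $n\geq8$. The hypotheses are invariant under the reversal $\ga_i\mapsto\ga_{n-i}$, which is what ``by symmetry'' means below. Every truncation of $f$ is real-rooted, being the image of a truncation of $P_n$. The negative coefficients of $f$ form one block of consecutive terms, and by (Z) a zero coefficient must be adjacent to this block. Let $f_\mu<0$ be a smallest coefficient of $f$.

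We use two elementary facts. First, let $h\in\rr$ with $h_0\neq0$. Then
\[
S(h):=(h_1/h_0)^2-2h_2/h_0
\]
is the sum of the squared reciprocals of the roots of $h$. So $h(0)h(1)<0$ implies $S(h)>1$. Second, for all $\xi,c>0$,
\begin{equation}\label{eq:tan}
\xi^2\geq4c(\xi-c),\qquad\xi^3\geq\tfrac{27}{4}c^2(\xi-c).
\end{equation}

\smallskip\noindent
\emph{Step 1: $f_i>0$ whenever $|i-\mu|\geq2$.}
By symmetry and the sign pattern, it suffices to exclude $\mu+2\leq n$ with $f_{\mu+2}\leq0$. In that case $f_{\mu+1}<0$ and $\mu+3\leq n$. Scale $f$ so that $f_{\mu+1}=-1$, and write $f_{\mu+2}=-y$ and $f_{\mu+3}=z$. Consider
\[
h:=(x^{-\mu}f_{[\mu,n]})'=-1-2yx+3zx^2+\cdots\in\rr.
\]
Since $f(1)=f'(1)=0$, we have $h(1)=\sum_{i<\mu}(\mu-i)f_i$. This is the coefficient of $x^{\mu-1}$ in $W$, so it is positive. Hence $4y^2+6z=S(h)>1$.

As $|f_\mu|\geq1$ and $f_{[\mu,\mu+2]}\in\rr$, we have $0\leq y\leq1/4$. Thus $z>0$. The cubic $x^{-\mu}f_{[\mu,\mu+3]}$ has one sign change, so it has a negative root $-\xi$. This gives
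\[
\xi-1\geq\xi-|f_\mu|=y\xi^2+z\xi^3>0.
\]
By \eqref{eq:tan}, $4y+\frac{27}{4}z\leq1$. This contradicts $4y^2+6z>1$.

\smallskip\noindent
\emph{Step 2: inequalities at the left end, when $\mu\geq4$.}
Here $\ga_1,\ga_2>0$ by Step 1. Put $\tau:=\ga_1/\ga_2$, $\sigma:=\min(\tau,1/t_3)$, and $p:=(1-\tau x)(1-\sigma x)$. Since $T_\ga P_2\in\rr$, we have $(T_\ga p)(1)=\ga_0-\ga_1^2/\ga_2\leq0$. By \eqref{eq:rep}, this number equals
\[
c_1(1+\tau t_1)(1+\sigma t_1)+c_2\bigl(2-(1+\tau t_2)(1+\sigma t_2)\bigr)+\sum_{j\geq3}c_j(1-\tau t_j)(1-\sigma t_j).
\]
The first term is positive. The terms with $j\geq3$ are nonnegative, because either $\sigma=\tau$ or $\tau t_j>\sigma t_j\geq1$. Therefore $(1+\tau t_2)(1+\sigma t_2)>2$.

By Lemma \ref{lem:est}, $\sigma t_2\leq t_2/t_3<0.475^2<0.226$. So $\tau t_2>0.631$, and $f_1/f_2=\tau t_2u_2>0.279$. Hence
\begin{equation}\label{eq:F}
F:=1.08f_1>0.3f_2.
\end{equation}

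Both $1.08\rho_2$ and $\rho_3$ are below $0.227$, while the two corresponding ratios of $P_3$ equal $(9+6\sqrt3)^{-1/2}>0.227$. So $1.08a_1+a_2x+a_3x^2+a_4x^3$ is the image of $P_3$ under a positive log-concave sequence. By Theorem B it lies in $\sip$. Multiplying by $x$ and applying $T_\ga$, we find that $F+f_2x+f_3x^2+f_4x^3$ and its truncations are real-rooted.

The quadratic truncation and \eqref{eq:F} give $f_3\leq\frac56f_2$. If $f_4<0$, the cubic has one sign change and hence a negative root $-\xi$. That is,
\begin{equation}\label{eq:xi}
F=f_2\xi-f_3\xi^2-|f_4|\xi^3\quad\text{for some }\xi>0.
\end{equation}
If also $f_3\geq0$, then $f_2(\xi-0.3)>f_3\xi^2+|f_4|\xi^3>0$. By \eqref{eq:tan},
\begin{equation}\label{eq:lin}
f_2\geq1.2f_3+0.6|f_4|\qquad\text{whenever }f_3\geq0>f_4.
\end{equation}

\smallskip\noindent
\emph{Step 3: $n=8$ and $\mu=4$.}
Suppose $\mu\geq5$. Scale $f$ so that $f_2=1$, and write $f_3=y$ and $f_4=-z$. Steps 1 and 2 give $0<y\leq5/6$. The polynomial $h:=x^{-2}f_{[2,n]}$ has $h(1)=-f_0-f_1<0$. So $S:=S(h)=y^2+2z>1$, and $z>0$. By \eqref{eq:lin},
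\[
1<S\leq y^2-4y+\tfrac{10}{3}.
\]
Hence $y<3/4$ and $S\leq10/3$. Since $f_4<0$, Step 1 gives $\mu=5$, so $|f_5|\geq z$. Apply the AM--GM inequality to the squared reciprocal roots of $1+yx-zx^2+f_5x^3\in\rr$. We obtain
\[
(S/3)^{3/2}\geq|f_5|\geq z>\tfrac12\bigl(S-\tfrac9{16}\bigr).
\]
But the left side is convex in $S$, and it is smaller than the right side at $S=1$ and at $S=10/3$. This contradiction shows that $\mu\leq4$. By symmetry $n-\mu\leq4$, so $n=8$ and $\mu=4$.

\smallskip\noindent
\emph{Step 4: a lower bound for $F$.}
Scale $f$ so that $f_4=-1$. Write $f_3=-r$ and $f_5=-r'$, so that $r,r'\leq1$. Put $d:=f_0+\cdots+f_3$ and $d':=f_5+\cdots+f_8$. From $f(1)=f'(1)=0$ we get $d+d'=1$ and
\[
M:=4f_0+3f_1+2f_2-r=4f_8+3f_7+2f_6-r'.
\]
We claim that $M\geq1$. For this claim we may assume $d\geq1/2$, by symmetry. If $r>0$, then $M=2d+2f_0+f_1+r>1$. If $r\leq0$, then $M\geq2f_2\geq1.2$ by \eqref{eq:lin}.

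The sextic $W$ begins with $f_0+(2f_0+f_1)x+(3f_0+2f_1+f_2)x^2$. Newton's inequality gives $(2f_0+f_1)^2\geq\frac{12}{5}f_0(3f_0+2f_1)$, which forces $f_0<f_1/2$. By \eqref{eq:F},
\begin{equation}\label{eq:low}
1+r\leq M+r\leq5f_1+2f_2<12F.
\end{equation}

\smallskip\noindent
\emph{Step 5: $f_2>B(r)$, where $B(r):=(1-r)^2/2$.}
First let $r\leq0$. Then $f_2\geq0.6+1.2|r|$ by \eqref{eq:lin}. Also $f_2+|r|\leq d=1-d'\leq1+r'\leq2$. So $|r|<2/3$, and in this range $0.6+1.2|r|>B(r)$.

Now let $r>0$, and suppose $f_2\leq B(r)$. By \eqref{eq:xi}, $F=f_2\xi+r\xi^2-\xi^3$. We will use the identity
\begin{equation}\label{eq:id}
B(0.2)(\xi-0.3)+0.2\xi^2-\xi^3=-(\xi-0.4)^2(\xi+0.6)\leq0.
\end{equation}

Suppose $0.2\leq r\leq1$. For fixed $\xi$, the expression $B(r)\xi+r\xi^2-\xi^3$ is convex in $r$. At $r=0.2$ it is at most $0.096<1.2/12$, by \eqref{eq:id}. At $r=1$ it is at most $4/27<2/12$. So $F<(1+r)/12$, contrary to \eqref{eq:low}.

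Suppose $0<r<0.2$. By \eqref{eq:F},
\[
f_2(\xi-0.3)+r\xi^2-\xi^3>0.
\]
If $\xi\leq0.3$, this forces $\xi<r<0.2$. Then $F<0.2f_2+0.008<\frac23F+0.008$, so $F<0.024$, contrary to \eqref{eq:low}. If $\xi>0.3$, we get $B(r)(\xi-0.3)+r\xi^2-\xi^3>0$. But this expression is convex in $r$, negative at $r=0$ by \eqref{eq:tan}, and nonpositive at $r=0.2$ by \eqref{eq:id}. This completes Step 5.

\smallskip\noindent
\emph{Step 6: conclusion.}
Step 5 says that $f_2X^2+(r-1)X+\frac12$ has negative discriminant. So $f_2X^2+rX>X-\frac12$ for all real $X$. By symmetry, $f_6X^2+r'X>X-\frac12$. Hence, for $X>0$,
\[
X^{-4}f_{[2,6]}(-X)=f_2X^{-2}+rX^{-1}-1+r'X+f_6X^2>X^{-1}+X-2\geq0.
\]
Thus the real-rooted quartic $x^{-2}f_{[2,6]}$ has no nonpositive root. This is impossible, since it has only two sign changes.
\end{proof}

\section{The Proofs of the Main Theorems}

\subsection{Theorem \ref{th:1}}

Since $x^mP_n\in\sip$, de Gua's rule applied to $T_\ga P_n$, for all $n$, shows that (i) implies (ii). Descartes' rule shows that (ii) implies (iii).

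Assume (iii). It suffices to treat finite sequences $(\ga_0,\ldots,\ga_k)$. Since $\sip$ is closed under truncation and under shifts of exponents, we may delete zeros at both ends and assume $\ga_0\ga_k\neq0$. For $s\geq0$ put
\[
\ga^{(s)}_j:=\ga_j\,(1+j)^{\lfloor s\rfloor}\bigl(1+(s-\lfloor s\rfloor)j\bigr),\qquad g^{(s)}_{m,n}:=x^{-m}T_{\ga^{(s)}}(x^mP_n),
\]
where $n\geq1$ and $m+n\leq k$. These polynomials are nonzero by (Z). They depend continuously on $s$, and their supports do not depend on $s$. Call $s$ \emph{good} if the nonzero roots of all of them are real and simple. The good values form an open set.

All large $s$ are good. Indeed, $\log(1+j)$ is strictly concave. So for large $s$, the term of $g^{(s)}_{m,n}$ coming from a nonzero $\ga_j$ dominates the sum of the others at $|x|=e^{-s/(1+j)}$. Two successive nonzero terms with adjacent exponents then give a real root between the corresponding radii. Otherwise, by (Z), their exponents differ by $2$ and their signs are opposite, and they give one root on each half-axis. This accounts for all nonzero roots.

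If every $s>0$ is good, let $s\to0$. Then $\ga$ is of the third kind by Proposition \ref{pr:all}.

Otherwise there is a largest $s>0$ that is not good. By continuity and Proposition \ref{pr:all}, $\ga^{(s)}$ is of the third kind. So some $g^{(s)}_{m,n}$ has a real multiple root $x_0\neq0$. Choose one with $n$ minimal. Lemma \ref{lem:mult} applies to the sequence
\[
\beta_i:=\pm\ga^{(s)}_{m+i}\,x_0^i\qquad(0\leq i\leq n),
\]
and we choose the overall sign so that $c_1,\ldots,c_{n-1}\geq0$.

Suppose $c_1=0$. By \eqref{eq:rep} and by \eqref{eq:nonneg} for $P_{n-1}$, the polynomial $T_\beta(xP_{n-1})$ is nonnegative on $(0,\infty)$. It is real-rooted and has a sign change, so it has a positive root, which must be multiple. Then $g^{(s)}_{m+1,n-1}$ has a nonzero multiple root, contrary to the choice of $n$. So $c_1>0$, and likewise $c_{n-1}>0$. Proposition \ref{pr:seven} now gives $2\leq n\leq7$.

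Put $h(x):=\pm x_0^{-m}\bigl(T_\ga(x^mP_n)\bigr)(x_0x)$, with the same sign as in $\beta$. The polynomial $x^mT_\beta P_n$ is obtained from $h$ by applying one or more operators $1+\eps x\frac{d}{dx}$ with $\eps>0$. These preserve the signs of coefficients, so $h$ has exactly two sign changes.

On the other hand, $x^mT_\beta P_n\geq0$ on $(0,\infty)$. If a nonzero polynomial $q$ satisfies $q+\eps xq'\geq0$ on $(0,\infty)$, then $x^{1/\eps}q$ increases strictly from $0$, so $q>0$ there. Applying this repeatedly gives $h>0$ on $(0,\infty)$. This contradicts (iii), and so (i) holds.

It remains to prove optimality. Let $\ga=(770,77,6,-2,-2,6,77,770)$, and define $g_{m,n}$ as in Proposition \ref{pr:all}. Up to reversal, the table below lists every case with $n\leq6$ in which $g_{m,n}(-x)$ or $g_{m,n}(x)$ has exactly two sign changes. In each case $g_{m,n}(0)>0$, and we give a point on the relevant half-axis where $g_{m,n}$ is negative.
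\[
\begin{array}{c|c|c||c|c|c}
(m,n)&x&g_{m,n}(x)\approx&(m,n)&x&g_{m,n}(x)\approx\\\hline
(0,2)&-10&-170&(2,3)&1&-5.6\\
(0,3)&-4&-35.6&(1,4)&2&-36.1\\
(1,3)&-4&-41.6&(0,5)&5&-9051\\
(1,4)&-1.5&-10.3&(1,5)&1&-1.8\\
&&&(0,6)&2.2&-69
\end{array}
\]
Also $g_{0,7}(1)\approx69$. These values are computed from $P_2,P_3,P_4$ and the coefficients tabulated in Section \ref{sub:P}. Each exceeds in modulus $7\cdot10^{-4}$ times the sum of the moduli of its terms. The coefficients have relative error below $2\cdot10^{-4}$, so all the signs are correct.

Since (iii) implies (i), both $(\ga_0,\ldots,\ga_6)$ and $(\ga_1,\ldots,\ga_7)$ are of the third kind. So $\ga$ passes every test with $n\leq6$. However, $g:=g_{0,7}$ is palindromic with $g_0,g_1,g_2>0$. For $x>0$ we therefore have
\[
x^{-7/2}g(x)=\sum_{i=0}^3g_i\bigl(x^{7/2-i}+x^{i-7/2}\bigr)\geq\tfrac12g(1)\bigl(x^{1/2}+x^{-1/2}\bigr)>0.
\]
So $g$ has two sign changes and no positive root, and $g\notin\rr$. \qed

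\subsection{Theorem \ref{th:2}}

Condition (a) is trivially sufficient, and (b) is sufficient by Proposition \ref{pr:suff}.

Conversely, assume $T(\sip_k)\subseteq\rr$. Suppose $Tp=0$ for some $p\in U_k$. For any $q$ and small $\eps>0$ we have $\eps Tq=T(p+\eps q)\in\rr$, so (a) holds.

Otherwise $L(p):=(Tp)(\bi)$ has no zero in $U_k$. By Lemma \ref{lem:U}, $U_k$ is contractible, so $L$ has a continuous argument $\theta$ there. Let $p\in\sip_k$ with $L(p)\neq0$. Choose an open coordinate box $V$ around $p$ on which $L$ does not vanish. By Lemma \ref{lem:U}, $V\cap U_k$ is nonempty and convex in logarithmic coordinates, hence connected. So $\theta$ agrees on $V\cap U_k$ with one continuous branch of $\arg L$ on $V$. Since $U_k$ is dense, $\theta$ extends continuously to $\sip_k\setminus\ker L$. Thus (b) holds. \qed

\begin{remark}
The condition on the argument cannot be omitted. For $p\in\R_2[x]$ put
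\[
Tp:=(p_1-2p_0-2p_2)+(p_0-p_2)x+(3p_0+3p_2-p_1)x^2.
\]
The discriminant of $Tp$ is nonnegative when $p_0p_2=0$ and when $0\leq p_1\leq p_0+p_2$. So $T(\E_2)\subseteq\rr$, although $T(1+5x+x^2)=1+x^2$.
\end{remark}

\subsection{Theorem \ref{th:3}}

Only sufficiency needs proof. Let $p\in\sip_k$ and $g:=Tp$. Since every $T(x^i)$ lies in $\sip$, the coefficients of $g$ are nonnegative. Let $j$ be an interior index of $g$, and let $t>0$ minimize $g(x)/x^j$ on $(0,\infty)$. Then $p$ lies in the kernel of the functional
\[
\ell(w):=t\,(Tw)'(t)-j\,(Tw)(t).
\]
By Lemma \ref{lem:real}, $g$ is a nonnegative combination of polynomials $h=Te\in\sip$ with $e\in\E_k\cap\ker\ell$.

For each such $h$, the function $h(x)/x^j$ is convex in $\log x$ and has a critical point at $t$. So $t$ is a global minimum. Moreover, either $h$ is a multiple of $x^j$, or $j$ is an interior index of $h$ and is central by Lemma \ref{lem:central}. In both cases $h^{[j]}(t)\leq0$. Adding these inequalities gives $g^{[j]}(t)\leq0$. So every interior index of $g$ is central, and $g\in\sip$. \qed

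\section{Future Directions}

\noindent
{\bf Problem 1.} \emph{Suppose $T(x^j)$ is a linear combination of $x^{j-b},\ldots,x^{j+b}$ for every $j$. Is it enough in Theorem \ref{th:3} to test the arcs $E_{m,n}$ with $n$ bounded in terms of $b$, apart from a condition on the vanishing entries of $T$?}

\medskip\noindent
{\bf Problem 2.} \emph{In logarithmic coordinates, $P_n$ lies where all $n-1$ boundary hypersurfaces of $U_n$ meet. Do the analogous corners for other $A$-discriminant amoebae give tests for multiplier sequences in several variables?}

\end{document}
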